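\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}^{2}}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\gen}{\mathbf{g}}

\title[Almost-K\"ahler anti-self-dual metrics]{A short proof of Kim's theorem on almost-K\"ahler anti-self-dual metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inyoung Kim restricted the diffeomorphism type of a 4-manifold that carries both an almost-K\"ahler anti-self-dual metric and a metric of positive scalar curvature, and found strictly almost-K\"ahler examples on nearly all the possible manifolds. We give a short proof of this theorem. The examples come from a direct linearization at a scalar-flat K\"ahler metric, with no twistor spaces and no moduli spaces. The restriction follows from Liu's theorem by linear algebra.
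\end{abstract}

\maketitle

\section{\large\textbf{Introduction}}

The Hodge star of an oriented Riemannian 4-manifold $(M,g)$ splits the 2-forms as
\[\Lambda^{2}=\Lambda^{+}\oplus\Lambda^{-}.\]
The block of the curvature operator that maps $\Lambda^{+}$ to itself is $W_{+}+\frac{s}{12}$. Here $s$ is the scalar curvature, and $W_{+}$ is a section of the rank 5 bundle $S^{2}_{0}\Lambda^{+}$ of trace-free symmetric endomorphisms. The metric is \emph{anti-self-dual} (ASD) if $W_{+}=0$. It is \emph{almost-K\"ahler} if $g=\omega(\cdot,J\cdot)$ for a symplectic form $\omega$ inducing the orientation and a compatible almost-complex structure $J$. A K\"ahler metric is ASD exactly when $s=0$. The almost-K\"ahler ASD metrics that do not arise in this way are called \emph{strictly} almost-K\"ahler.

Inyoung Kim \cite{Kim} studied these metrics on manifolds that also admit positive scalar curvature. Kim's examples are deformations of scalar-flat K\"ahler metrics, an idea attributed to Armstrong in \cite[\S3.4.2]{BHS}. They are detected by showing that the moduli space of ASD metrics has larger dimension than that of scalar-flat K\"ahler metrics. This requires the twistor correspondence, theorems of Boyer \cite{Bo} and Pontecorvo \cite{Po}, the deformation theory of a complex 3-fold with a divisor, and a vanishing theorem that LeBrun and Singer \cite{LS} proved by the Penrose transform. Kim's restriction on the topology combines Liu's theorem \cite{Liu} with a proof that certain perturbed Seiberg--Witten equations have a unique, nondegenerate solution.

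We replace the twistor argument by two observations about almost-K\"ahler variations of a scalar-flat K\"ahler metric on a ruled surface without holomorphic vector fields. Let $\sigma$ be the variation of $s$. The variation of $\nabla\omega$ is encoded by a $(0,1)$-form $a$ with values in the anticanonical bundle $K^{-1}$. First, the variation of $W_{+}$ is the triple
\[(\sigma,\ \db^{*}a,\ \db a).\]
Second, $\sigma$ and $a$ can be prescribed arbitrarily. It follows that the linearization of $W_{+}$ is onto. It also follows that any nonzero class in $H^{1}(M,K^{-1})$ yields a curve of ASD metrics along which $\nabla\omega$ is nonzero to first order. The surjectivity was first proved in \cite{LS}, and $K^{-1}$ appears in \cite{LS,Kim} as the normal bundle of a divisor in the twistor space. Our contribution is the direct argument.

Like \cite{Kim}, we quote two deep inputs: the existence of scalar-flat K\"ahler metrics (Theorems \ref{RS} and \ref{AP}) and Liu's theorem (Theorem \ref{LiuT}). Gauge theory enters only through the latter. The way we use it is a variant of an argument of LeBrun \cite[\S2]{Le}.

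\begin{Theorem}[Kim]\label{main}
Let $\Sigma_{\gen}$ denote a compact Riemann surface of genus $\gen\geq2$, and consider the following list:
\begin{itemize}
\item[(a)] $\CP^{2}\#m\CPb$ with $m\geq10$;
\item[(b)] the trivial and the non-trivial oriented $S^{2}$-bundle over $\Sigma_{\gen}$;
\item[(c)] $(S^{2}\times\Sigma_{\gen})\#n\CPb$ with $n\geq1$;
\item[(d)] $(S^{2}\times T^{2})\#n\CPb$ with $n\geq1$.
\end{itemize}
\begin{enumerate}
\item A compact 4-manifold that carries both an almost-K\"ahler ASD metric and a metric of positive scalar curvature is diffeomorphic to a manifold on the list.
\item Every manifold on the list, with $n\geq2$ in case \textup{(d)}, carries an almost-K\"ahler ASD metric. On each of these other than $\CP^{2}\#10\CPb$, the metric can be chosen strictly almost-K\"ahler.
\end{enumerate}
\end{Theorem}

In \cite{Kim}, part (2) is stated with $n\geq4$ in case (d), and without the claim of strictness for $S^{2}\times\Sigma_{\gen}$. The additional cases come from known scalar-flat K\"ahler metrics and need no extra work. For $S^{2}\times\Sigma_{\gen}$, see also \cite{BL}.

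\section{\large\textbf{Curvature of almost-K\"ahler metrics}}

All our 4-manifolds are compact and connected. The facts in this section are standard; see \cite{AD,Le}. An almost-K\"ahler structure is the same as a metric $g$ together with a closed self-dual form $\omega=g(J\cdot,\cdot)$ of length $\sqrt2$. For such a structure,
\begin{equation}\label{split}
\Lambda^{+}_{\mathbb C}=\mathbb C\omega\oplus\Lambda^{2,0}\oplus\Lambda^{0,2}.
\end{equation}
We use $g$ to identify $\Lambda^{0,1}$ with $T^{1,0}$, $\Lambda^{0,2}$ with $K^{-1}$, and 2-forms with skew endomorphisms. For a bundle-valued 1-form, such as the $\Lambda^{+}$-valued form $\nabla\omega$, we write $d^{+}$ for the self-dual part of the exterior covariant derivative.

\begin{Lemma}\label{basic}
On an almost-K\"ahler 4-manifold, $\nabla\omega=A+\bar A$ for a section $A$ of $\Lambda^{0,1}\otimes\Lambda^{0,2}$. Moreover,
\begin{align}
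|\nabla\omega|^{2}&=2W_{+}(\omega,\omega)-\tfrac23s,\label{weitz}\\
(d^{+}\nabla\omega)(\varphi)&=\kappa\,\bigl[(W_{+}+\tfrac{s}{12})\varphi,\ \omega\bigr]\qquad(\varphi\in\Lambda^{+}),\label{ricci}
\end{align}
where $\kappa$ is a universal constant.
\end{Lemma}

\begin{proof}
Each $\nabla_{X}\omega$ is self-dual and orthogonal to $\omega$, so $\nabla\omega=A+\bar A$ with $A$ in $\Lambda^{1}_{\mathbb C}\otimes\Lambda^{0,2}$. The isomorphism $\Lambda^{1,0}\otimes\Lambda^{0,2}\cong\Lambda^{1,2}$ takes the $\Lambda^{1,0}\otimes\Lambda^{0,2}$ part of $A$ to $(d\omega)^{1,2}=0$. This proves the first claim.

Equation \eqref{weitz} is the Weitzenb\"ock formula $\Delta\omega=\nabla^{*}\nabla\omega-2W_{+}\omega+\frac s3\omega$ paired with $\omega$, which is harmonic and has length $\sqrt2$.

Finally, $d^{\nabla}\nabla\omega$ is the curvature of $\Lambda^{+}$ applied to $\omega$. Evaluated on a 2-form $\varphi$, it is a fixed multiple of $[R\varphi,\omega]$, where $R$ is the curvature operator. Since $\Lambda^{-}$ commutes with $\Lambda^{+}$, this gives \eqref{ricci}.
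\end{proof}

\begin{Corollary}\label{sign}
An almost-K\"ahler ASD metric satisfies $s=-\frac32|\nabla\omega|^{2}$ and $c_{1}\cdot[\omega]\leq0$. In particular, it is strictly almost-K\"ahler if $A\not\equiv0$.
\end{Corollary}

\begin{proof}
Combine \eqref{weitz} with Blair's formula $4\pi c_{1}\cdot[\omega]=\int_{M}(s+\frac12|\nabla\omega|^{2})\,d\mu$, which holds on every compact almost-K\"ahler 4-manifold \cite{Bl}, \cite[\S1]{Le}.
\end{proof}

Up to a conformal factor, the almost-K\"ahler condition is open. To state this precisely, fix an almost-K\"ahler structure $(g,\omega)$ and a H\"older exponent $\alpha\in(0,1)$. For another metric $k$, let $\omega_{k}$ be the $k$-self-dual part of the $k$-harmonic representative of $[\omega]$, and put
\[\hat k=\tfrac{1}{\sqrt2}\,|\omega_{k}|_{k}\,k.\]

\begin{Lemma}\label{rescale}
For $k$ near $g$, the pair $(\hat k,\omega_{k})$ is almost-K\"ahler and depends smoothly on $k$, in any $C^{l,\alpha}$ topology with $l\geq2$. It is smooth if $k$ is. If $b_{+}=1$ and $(k,\omega')$ is an almost-K\"ahler structure near $(g,\omega)$, then $(\hat k,\omega_{k})$ is a constant multiple of $(k,\omega')$.
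\end{Lemma}

\begin{proof}
The map $\varphi\mapsto([\varphi],d{*_{k}}\varphi)$ sends closed $C^{l,\alpha}$ 2-forms to pairs consisting of a cohomology class and an exact $C^{l-1,\alpha}$ 3-form. It depends smoothly on $k$, and by Hodge theory it is invertible at $k=g$. Hence $\omega_{k}$ depends smoothly on $k$ near $g$, and so has no zeros. It is closed, self-dual and of $\hat k$-length $\sqrt2$. It is smooth if $k$ is, being harmonic. In the last assertion, $\omega'$ spans the self-dual harmonic forms of $k$, so $\omega_{k}$ is a constant multiple of it.
\end{proof}

\section{\large\textbf{Anti-self-dual deformations of K\"ahler metrics}}

In this section we prove part (2) of Theorem \ref{main}. By a \emph{ruled surface} we mean a holomorphic $\CP^{1}$-bundle over a compact Riemann surface of genus $\gen\geq0$, blown up $n\geq0$ times. Such a surface has $b_{+}=1$ and
\begin{equation}\label{numbers}
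c_{1}^{2}=8(1-\gen)-n,\qquad \chi(K^{-1})=\chi(\mathcal O)+c_{1}^{2}=9(1-\gen)-n.
\end{equation}
For $n\geq1$ it is diffeomorphic to $(S^{2}\times\Sigma)\#n\CPb$, where $\Sigma$ is the base. When $\gen=0$, this is $\CP^{2}\#(n+1)\CPb$.

\begin{Theorem}\label{deform}
Let $g$ be a scalar-flat K\"ahler metric on a ruled surface $M$ with no nonzero holomorphic vector field. If $n>9(1-\gen)$, then $g$ can be deformed to a strictly almost-K\"ahler ASD metric.
\end{Theorem}

For the next three lemmas, fix such an $(M,g)$. Let $\omega$ be its K\"ahler form and $\rho$ its Ricci form. We begin with some classical vanishing statements (compare \cite{Yau,LS}).

\begin{Lemma}\label{vanish}
We have $H^{2}(M,\mathcal O)=H^{2}(M,T^{1,0})=0$. The operator
\[(\db^{*},\db):\Omega^{0,1}(K^{-1})\longrightarrow\Omega^{0,0}(K^{-1})\oplus\Omega^{0,2}(K^{-1})\]
is onto, and its kernel has complex dimension $n-9(1-\gen)$.
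\end{Lemma}

\begin{proof}
On a smooth fiber $F$ we have $T^{1,0}|_{F}\cong\mathcal O(2)\oplus\mathcal O$. So $K$, $K\otimes\Lambda^{1,0}$ and $K^{2}$ restrict to sums of negative line bundles on every smooth fiber, and therefore have no nonzero holomorphic sections. By Serre duality, $H^{2}$ vanishes for $\mathcal O$, $T^{1,0}$ and $K^{-1}$.

Also $H^{0}(M,K^{-1})=0$. Indeed, the divisor of a nonzero section would be nonempty, since $c_{1}\cdot F=2$, and would have area $c_{1}\cdot[\omega]=\frac{1}{4\pi}\int s\,d\mu=0$. Hodge theory and \eqref{numbers} now give the claims about $(\db^{*},\db)$.
\end{proof}

Let $h$ be a smooth symmetric 2-tensor, and let $k_{t}$ be a smooth curve of $C^{2,\alpha}$ metrics with $k_{0}=g$ and $\dot k_{0}=h$. The tensors $W_{+}$, $s$ and $A$ of the almost-K\"ahler structure $(\hat k_{t},\omega_{k_{t}})$ all vanish at $t=0$. Their derivatives at $t=0$ therefore lie in the bundles determined by $(g,\omega)$. We denote these derivatives by
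\[Dh\in\Gamma(S^{2}_{0}\Lambda^{+}),\qquad\sigma(h)\in C^{\infty}(M),\qquad a(h)\in\Omega^{0,1}(K^{-1}).\]
By Lemma \ref{rescale}, they depend only on $h$, and they do so linearly.

The vanishing at $t=0$ has two further consequences. Since $W_{+}$ is conformally covariant, $Dh=\frac{d}{dt}W_{+}(k_{t})|_{t=0}$. Thus $D$ is the usual linearization of $W_{+}$, a differential operator of order two. Also, if $(k_{t},\omega_{t})$ is already a curve of almost-K\"ahler structures through $(g,\omega)$, then $\sigma(h)$ and $a(h)$ can be computed on that curve itself, by the last assertion of Lemma \ref{rescale}.

\begin{Lemma}\label{factor}
There is a real-linear bundle map $\Psi:S^{2}_{0}\Lambda^{+}\to\mathbb R\oplus K^{-1}\oplus(\Lambda^{0,2}\otimes K^{-1})$ such that, for all $h$,
\[\Psi(Dh)=\bigl(\sigma(h),\ \db^{*}a(h),\ \db a(h)\bigr).\]
\end{Lemma}

\begin{proof}
Differentiate \eqref{weitz} and \eqref{ricci} at $t=0$. Every term contains one of $\nabla\omega$, $W_{+}$, $s$, and these vanish at $t=0$, so only their derivatives contribute:
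\[\sigma=3\,(Dh)(\omega,\omega),\qquad\bigl(d^{+}a+d^{+}\bar a\bigr)(\varphi)=\kappa\,\bigl[(Dh+\tfrac{\sigma}{12})\varphi,\ \omega\bigr].\]
Since $g$ is K\"ahler, the splitting \eqref{split} is parallel, and $\nabla$ is the Chern connection on $\Lambda^{0,2}=K^{-1}$. So $d^{+}a$ takes values in $\Lambda^{0,2}$ and $d^{+}\bar a$ in $\Lambda^{2,0}$. Hence $\sigma$ and $d^{+}a$ are pointwise linear functions of $Dh$.

Let $\Lambda_{\omega}$ denote contraction with $\omega$. The K\"ahler identity $[\Lambda_{\omega},\partial]=i\db^{*}$ gives
\[d^{+}a=\db a+\tfrac12\,\omega\otimes\Lambda_{\omega}\partial a=\db a+\tfrac i2\,\omega\otimes\db^{*}a.\]
Thus $\db a$ and $\db^{*}a$ are components of $d^{+}a$.
\end{proof}

\begin{Lemma}\label{free}
The map $h\mapsto(\sigma(h),a(h))$ is onto $C^{\infty}(M)\oplus\Omega^{0,1}(K^{-1})$.
\end{Lemma}

\begin{proof}
By linearity, it suffices to obtain every $\sigma$ with $a=0$, and every $a$ with some $\sigma$.

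\emph{Fix $J$ and vary $\omega$.} This step is standard \cite[Ch.~2]{Be}, \cite{LSim,LS}. For a closed real $(1,1)$-form $\varphi$, the K\"ahler forms $\omega+t\varphi$ give
\[a=0,\qquad\sigma=\Delta\Lambda_{\omega}\varphi-2\langle\rho,\varphi\rangle.\]
Take $\varphi=i\partial\db f$ with $f$ real. Since $s$ is constant, $\sigma$ is a fixed nonzero multiple of the Lichnerowicz operator $(\db\nabla^{1,0})^{*}\db\nabla^{1,0}f$. This operator is elliptic and self-adjoint. Its kernel consists of the constants, because $M$ has no nonzero holomorphic vector field. So we obtain every $\sigma$ of integral zero. The choice $\varphi=\rho$ gives $\sigma=-2|\rho|^{2}$, whose integral is nonzero because $c_{1}\neq0$. Thus we obtain every $\sigma$.

\emph{Fix $\omega$ and vary $J$.} Regard a section $\nu$ of $\Lambda^{0,1}\otimes\Lambda^{0,1}$ as a $(0,1)$-form with values in $\Lambda^{0,1}=T^{1,0}$. Then, for $X,Y,Z\in T^{0,1}$,
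\[(\db\nu)(X,Y;Z)=(\nabla_{X}\nu)(Y,Z)-(\nabla_{Y}\nu)(X,Z).\]
If $\nu$ is symmetric, then $h=\nu+\bar\nu$ is a symmetric endomorphism anticommuting with $J$. So $g(e^{th}\cdot,\cdot)$ is almost-K\"ahler, with form $\omega$ and almost-complex structure $Je^{th}$. The variation $\dot\nabla$ of the Levi-Civita connection satisfies
\[2g(\dot\nabla_{Z}X,Y)=(\nabla_{Z}h)(X,Y)+(\nabla_{X}h)(Y,Z)-(\nabla_{Y}h)(X,Z).\]
As $J=-i$ on $T^{0,1}$, we find for $X,Y,Z\in T^{0,1}$ that
\begin{align*}
a(h)(Z;X,Y)&=-\omega(\dot\nabla_{Z}X,Y)-\omega(X,\dot\nabla_{Z}Y)\\
&=-i\bigl(g(\dot\nabla_{Z}X,Y)-g(\dot\nabla_{Z}Y,X)\bigr)=-i\,(\db\nu)(X,Y;Z).
\end{align*}
It remains to write an arbitrary $b\in\Omega^{0,2}(T^{1,0})$ as $\db\nu$ with $\nu$ symmetric. Since $H^{2}(M,T^{1,0})=0$, we have $b=\db\nu_{0}$ for some $\nu_{0}$. Since $H^{2}(M,\mathcal O)=0$, there is a $(0,1)$-form $\xi$ with
\[\nu_{0}(X,Y)-\nu_{0}(Y,X)=(\nabla_{X}\xi)(Y)-(\nabla_{Y}\xi)(X).\]
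Then $\nu=\nu_{0}-\nabla^{0,1}\xi$ is symmetric. Moreover $\db\nu=b$, because $\nabla^{0,1}\xi$ is $\db$ of the $(1,0)$-vector field corresponding to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
By Lemmas \ref{vanish}, \ref{factor} and \ref{free}, the operator $\Psi\circ D$ is onto the smooth sections of the target of $\Psi$. So $\Psi$ is onto in every fiber. Its source and target both have real rank 5, so it is an isomorphism. Hence $D$ is onto.

Since $n>9(1-\gen)$, Lemma \ref{vanish} provides $a_{0}\neq0$ with $\db^{*}a_{0}=0$ and $\db a_{0}=0$. By Lemma \ref{free}, choose $h$ with $\sigma(h)=0$ and $a(h)=a_{0}$. Then $Dh=0$ by Lemma \ref{factor}.

We integrate $h$ by the usual implicit function argument. Let $e_{0},\dots,e_{3}$ be an orthonormal coframe. The symbol of $D$ at $e_{0}$ sends a trace-free symmetric tensor $\sum_{i,j\geq1}p_{ij}\,e_{i}\otimes e_{j}$ to a fixed nonzero multiple of $\sum p_{ij}(e_{0}\wedge e_{i})^{+}\otimes(e_{0}\wedge e_{j})^{+}$. So the symbol is onto, and $DD^{*}$ is elliptic. It is also self-adjoint, and it is injective because $D$ is onto. Hence $DD^{*}:C^{4,\alpha}\to C^{0,\alpha}$ is an isomorphism.

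Let $P$ be the $g$-orthogonal projection of $\operatorname{End}\Lambda^{2}$ onto $S^{2}_{0}\Lambda^{+}_{g}$. It is injective on $S^{2}_{0}\Lambda^{+}_{k}$ for $k$ near $g$. For small $t$ and small $u\in C^{4,\alpha}(S^{2}_{0}\Lambda^{+}_{g})$, put
\[G(t,u)=P\,W_{+}(g+th+D^{*}u)\in C^{0,\alpha}(S^{2}_{0}\Lambda^{+}_{g}).\]
At $(0,0)$ we have $G=0$, $\partial_{t}G=Dh=0$ and $\partial_{u}G=DD^{*}$. So $G(t,u_{t})=0$ for a smooth curve $u_{t}=O(t^{2})$. For small $t$, this fourth-order equation is elliptic at $u_{t}$, so $u_{t}$ is smooth. Thus $k_{t}=g+th+D^{*}u_{t}$ is a curve of smooth ASD metrics with $\dot k_{0}=h$.

The conformal metrics $\hat k_{t}$ are almost-K\"ahler and ASD, and they have $A=ta_{0}+O(t^{2})$. By Corollary \ref{sign}, they are strictly almost-K\"ahler for small $t\neq0$.
\end{proof}

To apply Theorem \ref{deform}, we need scalar-flat K\"ahler metrics. The first of the two results that we quote improves on Kim, LeBrun and Pontecorvo \cite{KLP}.

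\begin{Theorem}[Rollin--Singer {\cite[\S2]{RoS}}]\label{RS}
The following surfaces admit scalar-flat K\"ahler metrics.
\begin{enumerate}
\item[(i)] A 9-fold iterated blow-up of $\CP^{1}\times\CP^{1}$. Its first four centers have distinct first coordinates and distinct second coordinates, and the other five are suitable infinitely near points.
\item[(ii)] A 2-fold iterated blow-up of $\mathbb P(\mathcal O\oplus L)$, where $L$ is a non-trivial line bundle of degree $0$ on an elliptic curve. The first center $Q$ lies on neither of the sections $\mathbb P(\mathcal O)$, $\mathbb P(L)$, and the second is a suitable infinitely near point.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Arezzo--Pacard {\cite[\S1]{ArP}}]\label{AP}
If a compact scalar-flat K\"ahler surface has $c_{1}\neq0$ in $H^{2}(M,\mathbb R)$ and no nonzero holomorphic vector field, then its blow-up at finitely many points admits a scalar-flat K\"ahler metric.
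\end{Theorem}

We check the hypothesis on vector fields with two standard facts. A holomorphic vector field on a blow-up descends to one that vanishes at the center. A holomorphic vector field on $\mathbb P(V)$ projects to one on the base; if the projection is zero, the field comes from a trace-free holomorphic endomorphism of $V$.

\begin{Example}
The surface in Theorem \ref{RS}(i) has $\gen=0$ and $n=9$. A holomorphic vector field on it descends to a sum of fields on the two factors $\CP^{1}$. Each summand has four zeros, so it vanishes.
\end{Example}

\begin{Example}
The surface in Theorem \ref{RS}(ii) has $\gen=1$ and $n=2$. A holomorphic vector field on it descends to a field on $\mathbb P(\mathcal O\oplus L)$ that vanishes at $Q$. Its projection to the elliptic curve has a zero, so the projection vanishes. The field is therefore a section of $\mathcal O\oplus L\oplus L^{-1}$, hence a constant multiple of the generator of the fiberwise $\mathbb C^{*}$-action. This generator is nonzero at $Q$, so the field vanishes.
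\end{Example}

\begin{Example}
Let $\gen\geq2$, and let $V$ be a stable bundle of rank 2 and degree 0 or 1 over $\Sigma_{\gen}$. Both degrees occur, and they make $\mathbb P(V)$ the trivial and the non-trivial $S^{2}$-bundle respectively. By the Narasimhan--Seshadri theorem \cite{NS}, $\mathbb P(V)$ is a flat $PU(2)$-bundle. The local product of the metrics of curvature $+1$ and $-1$ is then scalar-flat K\"ahler \cite{BB}. The base has no nonzero holomorphic vector field, and the endomorphisms of a stable bundle are scalar. So $\mathbb P(V)$ has no nonzero holomorphic vector field.
\end{Example}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Blow up the surfaces of the three examples at any finite set of points, possibly empty. The resulting surfaces have no nonzero holomorphic vector field, and by Theorem \ref{AP} they admit scalar-flat K\"ahler metrics. Such metrics are almost-K\"ahler and ASD. This covers (a), (b), (c), and (d) with $n\geq2$.

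The inequality $n>9(1-\gen)$ holds for all these surfaces except the one with $\gen=0$ and $n=9$, which is diffeomorphic to $\CP^{2}\#10\CPb$. Theorem \ref{deform} gives a strictly almost-K\"ahler ASD metric on each of the others.
\end{proof}

\section{\large\textbf{Positive scalar curvature}}

In this section we prove part (1) of Theorem \ref{main}. Liu's theorem identifies a manifold by finding a symplectic sphere in it and applying McDuff's classification \cite{Mc}. We keep the sphere in the statement; see also \cite{LM,OO}.

\begin{Theorem}[Liu \cite{Liu}, McDuff \cite{Mc}]\label{LiuT}
Let $(M,\omega)$ be a compact symplectic 4-manifold that carries a metric of positive scalar curvature. Then $M$ contains a symplectically embedded 2-sphere $C$ with $C^{2}\geq0$, and $M$ is orientedly diffeomorphic to $\CP^{2}$ or to a ruled surface.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
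Apply Theorem \ref{LiuT} to the symplectic form $\omega$ of the almost-K\"ahler ASD metric, and identify $C$ with its Poincar\'e dual. We have $C\cdot[\omega]>0$, and adjunction gives $c_{1}\cdot C=C^{2}+2>0$. On the other hand, $c_{1}\cdot[\omega]\leq0$ by Corollary \ref{sign}. So there is a $t\geq0$ for which $x=[\omega]+tC$ satisfies
\[c_{1}\cdot x=0,\qquad x^{2}\geq[\omega]^{2}>0.\]
Since $b_{+}=1$, the intersection form is negative definite on $x^{\perp}$. The class $c_{1}$ is nonzero because $c_{1}\cdot C>0$. Hence $2\chi+3\tau=c_{1}^{2}<0$.

This excludes $\CP^{2}$. For a ruled surface it means that $n>8(1-\gen)$, by \eqref{numbers}. If $\gen=0$, then $n\geq9$, which is case (a). If $\gen=1$, then $n\geq1$, which is case (d). If $\gen\geq2$, we are in case (b) or (c).
\end{proof}

\begin{Remark}
The sphere is a convenience: only $C^{2}\geq0$, $C\cdot[\omega]>0$ and $c_{1}\cdot C>0$ were used. If Liu's theorem is quoted only for the diffeomorphism type, as in \cite{Kim}, another class with these properties can be found as in \cite[\S2]{Le}. Let $k$ have positive scalar curvature, and let $\eta$ be a $k$-self-dual harmonic form with $[\eta]\cdot[\omega]>0$. Consider the Seiberg--Witten equations of $k$ for the spin$^{c}$ structure of $\omega$, with the curvature equation perturbed by $i\epsilon$. By Taubes' theorem \cite{Ta}, they have an irreducible solution whenever $2\pi c_{1}\cdot[\eta]+\int\epsilon\wedge\eta<0$. Positive scalar curvature rules out such solutions for $\epsilon=-\delta\eta$ with $\delta>0$ small. Hence $2\pi c_{1}\cdot[\eta]\geq\delta[\eta]^{2}>0$, and $[\eta]$ can replace $C$.
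\end{Remark}

\end{document}
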